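\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact solutions of Boussinesq equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the homogeneous balance method and related direct methods can give for the equations $u_{tt}=[u^2+A(\partial_x)u]_{xx}$, where $A$ is any polynomial of degree $N\ge3$. Every analytic solution of the balance system is a single travelling wave. So is every solution generated by an exponential polynomial or a nondegenerate theta function, and every solution rational in exponentials. In particular, the sixth-order Boussinesq equation has no multi-soliton formula of these kinds. The proof shows that complex poles cannot collide, and the obstruction vanishes for the classical equation, $N=2$.
\end{abstract}

\maketitle

Exact solutions of nonlinear PDE are often sought by direct substitution. Hirota's method$^{[1]}$, the truncated Painlev\'e expansion$^{[2]}$, the homogeneous balance method$^{[3]}$ and the exp-function methods$^{[4]}$ all work in this way, and different methods frequently return the same solutions$^{[5]}$. A calculation with one trial function, however, does not tell us what a longer trial function would give.

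In the homogeneous balance method one puts
\begin{equation}
u=u_0+D\ln\omega,\qquad D=d_1\partial_x+d_2\partial_x^2+\cdots\neq0, \label{ans}
\end{equation}
where $u_0$ and the finitely many $d_j$ are constants and $\omega_x\not\equiv0$. The PDE becomes $\sum_{j\ge1}F_j\omega^{-j}=0$, where the $F_j$ contain only derivatives of $\omega$. We call $F_1=F_2=\cdots=0$ the balance system. It holds exactly when $u_0+D\ln(\omega+c)$ is a solution for every constant $c$. Yang, Zhu and Wang$^{[6]}$ observed that $F_1=0$ is linear and treated the other equations as constraints. For the classical Boussinesq equation they obtained four kinds of solutions, one of which is not a travelling wave, and they proposed the procedure as a general source of further solutions.

In this paper we settle the scope of the procedure for the family
\begin{equation}
u_{tt}=[u^2+A(\partial_x)u]_{xx},\qquad A(\xi)=a_0+a_1\xi+\cdots+a_N\xi^N,\quad a_N\ne0, \label{pde}
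\end{equation}
with $N\ge3$ and arbitrary complex $a_j$. The choice $A=1-b\xi^2$ would give the classical equation, which has multi-soliton, merging and rational solutions$^{[1,7]}$. An even $A$ of degree four gives the sixth-order Boussinesq equation$^{[8]}$.

The closest completeness results assume a travelling wave from the start. Eremenko$^{[9]}$ found all meromorphic solutions of the ordinary differential equation that arises for $N=3$, and Demina and Kudryashov$^{[10]}$ treated the one for even $A$ with $N=4$. Symmetry classifications$^{[11]}$ concern integrability and do not exclude isolated exact interactions. For an extended KdV equation, multi-solitons were argued to be absent because its explicit solitary wave has only one possible speed$^{[12]}$. That argument does not apply to (\ref{pde}), whose waves run both ways. Indeed, head-on collisions without visible change of shape have been reported numerically for a sixth-order equation$^{[13]}$. Our result is the following.

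\medskip
\noindent{\bf Theorem.} {\it Let $N\ge3$. A solution of (\ref{pde}) is a travelling wave $U(x-vt)$ in each of the following situations.

(a) $u=u_0+D\ln\tau$, where $\tau=\sum_k\tau_k(x,t)e^{kx}\not\equiv0$ is a finite sum and each $\tau_k$ is a polynomial in $x$ whose coefficients are meromorphic functions of $t\in\mathbb C$.

(b) $u=u_0+D\ln\theta({\bf k}x+{\bf l}t+{\bf e})$, where $d_1=0$ and $\theta$ is a Riemann theta function of any genus that does not vanish identically on any line of direction ${\bf k}$.

(c) $u$ is a rational function of finitely many exponentials $e^{k_ix+l_it}$, with $k_i,l_i\in\mathbb C$.

(d) $u$ is given by (\ref{ans}), where $\omega$ is a local analytic solution of the balance system. In this case $\omega=C_0+C_1e^{k(x-vt)}$ or $\omega=C_0+C_1(x-vt)$.

Moreover, every tame solution of (\ref{pde}) is a travelling wave.}
\medskip

Here a solution meromorphic on $\mathbb C^2$ is called {\it tame} if there is a constant $K$ with the following property. For every $x_0$, and every $t$ outside a countable set, $u(\cdot,t)$ has at most $K$ poles in $|x-x_0|<2$, and $u$ minus its principal parts at these poles is bounded by $K$ in $|x-x_0|\le1$.

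The theorem places no bound on the number of exponentials, the degrees or the genus. To prove it we regard the poles as particles subject to constraints, an idea developed for integrable equations in Ref.~[14].

First, we find the constraints. Suppose that the polar set of a solution is locally a graph $x=X(t)$, and put $z=x-X(t)$. Write
\[
u=p+r,\qquad p=\sum_{j=1}^{\nu}p_jz^{-j},\qquad r=\sum_{l\ge0}r_l(t)z^l,
\]
and let $(j)_N=j(j+1)\cdots(j+N-1)$. The two terms on the right of (\ref{pde}) have poles of orders $2\nu+2$ and $\nu+N+2$, while the order on the left is at most $\nu+2$. Hence
\[
\nu=N,\qquad p_N=\kappa:=-(-1)^Na_N(N)_N,
\]
and $u^2+Au$ has a pole of order at most $N$. Setting its coefficient of $z^{-N-j}$ to zero for $j=N-1,\dots,1$ determines the $p_j$ in turn, because $p_j$ enters with the factor $(-1)^Na_N[(j)_N-2(N)_N]\neq0$. So all poles have the same principal part $p(z)$, with constant coefficients.

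The principal part of $u_{tt}$ is therefore $X'^2p''-X''p'$. A second derivative has no term in $z^{-2}$, so $p_1X''=0$. Put $P=\sum_{j\ge2}p_jz^{1-j}/(1-j)$. Two integrations of (\ref{pde}) show that $p^2+Ap+2pr-X'^2p+X''P$ is holomorphic, that is,
\[
r=\frac{X'^2}{2}-X''\frac{P}{2p}-\frac{p^2+Ap}{2p}+O(z^N).
\]
Since $-P/p=z/(N-1)+O(z^2)$, this gives
\begin{equation}
r_0=\frac{X'^2}{2}+\alpha_0,\qquad r_1=\frac{X''}{2(N-1)}+\alpha_1,\qquad r_l=\alpha_l+\beta_lX''\quad(2\le l\le N-1), \label{con}
\end{equation}
where the constants $\alpha_l,\beta_l$ depend only on $A$.

We shall apply (\ref{con}) to {\it clusters}. A cluster is a set of poles $X_1,\dots,X_m$ for which, as a parameter $\epsilon$ tends to zero, the ratios $(X_j-X_1)/\epsilon$ tend to distinct numbers $c_j$. We also require that, on a disc of fixed radius about $X_1$, $u$ is the sum of their principal parts, a bounded holomorphic function, and the principal parts of a bounded number of poles at distances $\gg\epsilon$. Define
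\[
S_n(j)=\sum_{k\ne j}(c_j-c_k)^{-n},\qquad \rho_l(j)=(-1)^l\binom{N+l-1}{l}S_{N+l}(j).
\]
At the pole $X_j$ we have $\epsilon^{N+l}r_l\to\kappa\rho_l(j)$. The first two relations in (\ref{con}) give
\begin{equation}
\epsilon^NX_j'^2\to2\kappa S_N(j),\qquad \epsilon^{N+1}X_j''\to-2N(N-1)\kappa S_{N+1}(j). \label{lim}
\end{equation}
Thus $\epsilon^{N+l}X_j''\to0$ for $l\ge2$, and the remaining relations give
\begin{equation}
S_n(j)=0\qquad(N+2\le n\le2N-1). \label{loc}
\end{equation}

Second, we prove that no set of $m\ge2$ distinct numbers $c_j$ satisfies (\ref{loc}) together with the conditions of Case 1 or Case 2 below. For a polynomial $f$ put
\[
\langle f\rangle=\sum_{j\ne k}f\Big(\frac{c_j}{c_j-c_k}\Big),\qquad T_n=\langle s^n\rangle=\sum_jc_j^nS_n(j),
\]
where the first sum is over ordered pairs. Exchanging $j$ and $k$ shows that $\langle f(s)\rangle=\langle f(1-s)\rangle$. By (\ref{loc}), $T_n=0$ for $N+2\le n\le 2N-1$. The polynomial $g(s)=\int_0^s[\sigma(1-\sigma)]^{N-1}d\sigma$ contains only the powers $s^N,\dots,s^{2N-1}$, and $g(s)+g(1-s)=g(1)>0$. Hence
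\begin{equation}
\frac{T_N}{N}-\frac{N-1}{N+1}T_{N+1}=\frac{g(1)}{2}m(m-1)\ne0. \label{beta}
\end{equation}

{\bf Case 1.} $S_N(j)=\mu$ and $S_{N+1}(j)=0$ for all $j$. These conditions and (\ref{loc}) survive a common shift $c_j\to c_j+c$. By (\ref{beta}), the polynomial $\mu\sum_j(c_j+c)^N$ in $c$ is then a nonzero constant. This is impossible.

{\bf Case 2.} $S_N(j)=\mu c_j^2$ and $S_{N+1}(j)=\mu c_j/[2(N-1)]$ for all $j$. Put $T=T_N$. Then $T_{N+1}=T/[2(N-1)]$, and (\ref{beta}) shows that $\mu T\ne0$.

The polynomials $[s(1-s)]^n(1-2s)$ change sign under $s\to1-s$, so their brackets vanish. Taking $n=N-1$ and $n=N-2$ we get
\begin{equation}
\begin{split}
T_{N-1}&=(N+1)T-\tfrac{(N-1)(N+2)}{2}T_{N+1}=\frac{3N+2}{4}T,\\
T_{N-2}&=NT_{N-1}-\tfrac{(N-2)(N+1)}{2}T+\tfrac{(N-2)(N-3)(N+2)}{6}T_{N+1}=\frac{N(N+2)(2N-1)}{6(N-1)}T.
\end{split}\label{low}
\end{equation}
Consider the rational function $w=\sum_k(x-c_k)^{-N}$. Near $c_j$, with $z=x-c_j$, the conditions (\ref{loc}) say that
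\[
w=z^{-N}+\rho_0+\rho_1z+\rho_Nz^N+\rho_{N+1}z^{N+1}+\cdots,\qquad \rho_0=\mu c_j^2,\quad \rho_1=-\frac{N\mu c_j}{2(N-1)}.
\]
It follows that
\begin{equation}
w^2-\sum_k(x-c_k)^{-2N}=2\sum_k\big[\rho_0(k)(x-c_k)^{-N}+\rho_1(k)(x-c_k)^{1-N}\big], \label{pf}
\end{equation}
because both sides have the same principal parts and vanish at infinity.

Let $\eta=(-1)^N/\binom{2N-1}{N}$, so that $S_{2N}=\eta\rho_N$ and $2NS_{2N+1}=-(N+1)\eta\rho_{N+1}$. Put $e_0=2-\eta$ and $e_1=2-(N+1)\eta$. At $c_j$, the coefficients of $z^0$ and $z^1$ on the left of (\ref{pf}) are
\[
e_0\rho_N+\rho_0^2\qquad\text{and}\qquad e_1\rho_{N+1}+2\rho_0\rho_1.
\]
We equate them to the coefficients on the right, multiply by $c_j^{N-2}$ and $c_j^{N-1}$ respectively, and sum over $j$. For $M_0=\sum_jc_j^{N-2}\rho_N(j)$ and $M_1=\sum_jc_j^{N-1}\rho_{N+1}(j)$ we obtain, using (\ref{low}),
\begin{align}
\frac{e_0M_0}{\mu}&=\Big\langle 2s^{N-2}(1-s)^2+\frac{N}{N-1}s^{N-2}(1-s)\Big\rangle-T\nonumber\\
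&=\frac{3N-2}{N-1}T_{N-2}-\frac{5N-4}{N-1}T_{N-1}+T=\frac{\Pi}{12(N-1)^2}T, \label{M0}\\
\frac{e_1M_1}{\mu}&=-N\big\langle 2s^{N-1}(1-s)^2+s^{N-1}(1-s)\big\rangle+\frac{N}{N-1}T=-\frac{N(9N-14)}{4}T, \label{M1}
\end{align}
where $\Pi=12N^4-35N^3+39N^2+2N-12$.

There is one more relation between $M_0$ and $M_1$. The principal part of $w'^2$ at $c_j$ is
\[
N^2z^{-2N-2}-2N\rho_1z^{-N-1}-2N^2\rho_Nz^{-2}-2N(N+1)\rho_{N+1}z^{-1}.
\]
The residues of $x^{N-1}w'^2$ add up to zero, and the first two terms contribute nothing to them. Therefore $N(N-1)M_0+(N+1)M_1=0$. Substituting (\ref{M0}) and (\ref{M1}) leaves a condition on $N$ alone,
\begin{equation}
e_1\Pi=3e_0(N^2-1)(9N-14). \label{obs}
\end{equation}

This condition fails for every $N\ge3$. For odd $N$ we have $e_1>e_0>0$. For even $N\ge4$ we have $0<(N+1)\eta\le1/7$. In both cases $e_1>\frac67e_0>0$. Also, with $n=N-3\ge0$,
\[
2\Pi-7(N^2-1)(9N-14)=24n^4+155n^3+275n^2+124n+16>0.
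\]
So the left side of (\ref{obs}) exceeds the right side, and Case 2 is impossible.

Third, we show that {\it poles cannot collide}. Suppose that, for small $x$ and small $t\ne0$, a solution has the form
\begin{equation}
u=\sum_jp(x-X_j(t))+h(x,t), \label{col}
\end{equation}
where $h$ is holomorphic and bounded, and the $X_j$ are two or more distinct convergent Puiseux series vanishing at $t=0$. Let $\sigma>0$ be the largest order of vanishing among their differences. Label the poles so that $X_1$ belongs to a pair attaining it. Those with $X_j-X_1=O(t^\sigma)$ form a cluster with $m\ge2$ and $\epsilon=t^\sigma$, as $t\to+0$.

By (\ref{lim}), $X_j'=O(t^{-N\sigma/2})$ in this cluster, whereas $X_j'-X_k'$ has exact order $t^{\sigma-1}$ for $j\ne k$. The two exponents agree when $\sigma$ equals
\[
\gamma=\frac{2}{N+2},
\]
and there are three possibilities.

{\bf Case 3.} If $\sigma<\gamma$, then $\sigma-1<-N\sigma/2$, and the two estimates contradict each other.

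{\bf Case 4.} If $\sigma>\gamma$, then $\epsilon^{N/2}(X_j'-X_k')\to0$, so $S_N(j)$ does not depend on $j$. Differentiating the Puiseux series gives $X_j''=O(t^{-1-N\sigma/2})=o(\epsilon^{-N-1})$, so $S_{N+1}(j)=0$. This is excluded by Case 1.

{\bf Case 5.} If $\sigma=\gamma$, then $X_j'=O(t^{\gamma-1})$. After a common shift of the $c_j$ we have $X_j=c_jt^\gamma+o(t^\gamma)$. Since $\gamma-1=-N\gamma/2$, the limits (\ref{lim}) are the conditions of Case 2 with $\mu=\gamma^2/(2\kappa)$. This too is excluded, so (\ref{col}) cannot occur.

Fourth, we prove the theorem for a tame solution. Let $\Theta$ be its polar set. If $\Theta$ is empty, $u$ is bounded and entire, hence constant. So assume that $\Theta$ is not empty.

No line $t=t_0$ is contained in $\Theta$. Indeed, near a point of such a line lying on no other component, tameness and the fixed form of $p$ would make $u$ bounded. Near any of its points, $\Theta$ is therefore the zero set of a Weierstrass polynomial in $x$ without multiple factors. If its degree were at least two, tameness would give (\ref{col}) after a translation. Thus $\Theta$ is everywhere locally a holomorphic graph $x=X(t)$. By continuity, the tameness bounds now hold for all $t$, with a larger $K$.

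At a point of $\Theta$, let $\delta$ be the minimum of $1$ and the distance to the nearest other pole at the same time. Locally $\delta$ has a positive lower bound. Tameness and the first relation in (\ref{con}) give
\begin{equation}
|X'|\le C\delta^{-N/2}. \label{speed}
\end{equation}

We claim that $\inf\delta>0$. Suppose not. We use the doubling argument of Ref.~[15], with the distance $|\Delta x|+|\Delta t|^\gamma$. Start at a point of $\Theta$ with $\delta<1/n^2$. Whenever a point of $\Theta$ within distance $n\delta$ has less than half the current value of $\delta$, move to it. The process stops, since otherwise the points would converge to a point of $\Theta$ while $\delta\to0$. We obtain $(x_n,t_n)\in\Theta$ with $\epsilon_n=\delta(x_n,t_n)\to0$, such that $\delta\ge\epsilon_n/2$ within distance $n\epsilon_n$.

Put $\tilde x=(x-x_n)/\epsilon_n$ and $\tilde t=(t-t_n)/\epsilon_n^{1/\gamma}$. In the region $|\tilde x|+|\tilde t|^\gamma\le n$ the rescaled poles $\tilde X$ are at least $1/2$ apart. Their velocities $\tilde X'=\epsilon_n^{N/2}X'$ are uniformly bounded by (\ref{speed}), and their accelerations are $\tilde X''=\epsilon_n^{N+1}X''$. At time $t_n$ there are at most $K$ poles in $|x-x_n|<2$. Along a subsequence, each of their rescaled positions converges or tends to infinity. The convergent ones form a cluster, and $m\ge2$ by the definition of $\epsilon_n$.

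A pole with bounded velocity can always be continued, because $\Theta$ is closed and locally a graph. So the poles of the cluster are holomorphic on discs in $\tilde t$ whose radii tend to infinity. By the theorems of Montel and Liouville, a subsequence of them converges locally uniformly to affine functions. These stay at least $1/2$ apart for all complex $\tilde t$, so their slopes are equal. By (\ref{lim}), $S_N(j)$ is independent of $j$ and $S_{N+1}(j)=0$. This contradicts Case 1 and proves the claim.

Now (\ref{speed}) bounds $X'$ on all of $\Theta$. Every pole is thus an entire function of $t$ with bounded derivative, and so is affine. Distinct poles never meet, so they have a common velocity $v$. The function $u(x+vt,t)-u(x,0)$ is then entire, and it is bounded by tameness. It vanishes at $t=0$, hence identically. Thus $u=U(x-vt)$.

Fifth, we treat the four situations listed in the theorem.

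{\bf Case 6.} In (a), the functions $x\mapsto\tau(x_0+x,t)$ lie in one finite-dimensional space, and they are defined and nonzero for $t$ outside a discrete set. After normalization they belong to a compact family of nonzero entire functions. In (b), quasi-periodicity writes each translate as $e^{\lambda x+\lambda'}\theta({\bf k}x+{\bf e}')$, with ${\bf e}'$ in a compact set. The exponential factor does not affect $u$ because $d_1=0$, so we again have such a family.

For $f$ in a compact family of nonzero entire functions, Hurwitz's theorem bounds the number of zeros $x_j$ in $|x|<2$, counted with multiplicity. The quotients $f_1=f/\prod_j(x-x_j)$ form a relatively compact family, and their limits have no zeros in this disc. Hence $D\ln f_1$ is uniformly bounded in $|x|\le1$. So $u$ is tame, which proves (a) and (b).

{\bf Case 7.} In (c), we may take the forms $\ell_i=k_ix+l_it$ to be independent over $\mathbb Q$, and write $u=R(\zeta_1,\dots,\zeta_n)$ with $\zeta_i=e^{\ell_i}$. The $\zeta_i$ are algebraically independent, so multiplying them by arbitrary nonzero constants gives another solution. Let $D_0$ be the operator of the form (\ref{ans}) with $D_0\ln z=p(z)$, and let $f$ be an irreducible factor of the denominator of $R$.

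If $f$ divides $\partial_xf=\sum_ik_i\zeta_i\,\partial f/\partial\zeta_i$, the quotient is a constant $k$, and $f$ is $e^{kx}$ times a function of $t$. Otherwise $\partial_xf\ne0$ at a generic point of the hypersurface $f=0$. The solution passing through such a point has principal part $p$ there, so $R-D_0\ln f$ has no pole along $f=0$. Let $\tau$ be the product of the distinct factors of this second kind. Then
\[
u=D_0\ln\tau+h,\qquad h=\sum_kh_k(t)e^{kx},
\]
with a finite sum.

Fix a generic $t$ and let $x\to\infty$ along a generic ray. One exponential in $x$ dominates $\tau$, so $D_0\ln\tau$ tends to a constant and its derivatives tend to zero. If $h$ had a term with $k\ne0$, we could choose the ray so that one such term grows and dominates $h$. Then $(u^2)_{xx}\sim4k^2h_k^2e^{2kx}$ would exceed every other term of (\ref{pde}). Hence $h=h(t)$, and the limit of (\ref{pde}) gives $h''=0$. Since $t$ is not a rational function of the $\zeta_i$, $h$ is constant. Thus (c) follows from (a).

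{\bf Case 8.} In (d), $\omega$ is given only near a point, which we take to be the origin, with $\omega_x(0,0)\ne0$. The linear equation $F_1=0$ reads
\[
W_{tt}=Q(\partial_x)W,\qquad W=D\omega,\qquad Q(\xi)=\xi^2[2u_0+A(\xi)].
\]
We extend $W$ by Kovalevskaya's argument$^{[16]}$. Repeated division gives $\xi^n=\sum_{j\le n/(N+2)}R_{nj}(\xi)Q(\xi)^j$ with $\deg R_{nj}\le N+1$. By induction on $n$, the moduli of the coefficients of the $R_{nj}$ have sum at most $C^n$. Therefore $\partial_x^nW=\sum_jR_{nj}(\partial_x)\partial_t^{2j}W$. For small $t$, Cauchy's estimate gives, with a larger $C$,
\[
|\partial_x^nW(0,t)|\le C^{n+1}n^{2n/(N+2)}.
\]
So $W$ is entire in $x$, of order at most $(N+2)/N<2$. Solving $D\omega=W$ by variation of constants shows the same for $\omega$.

All the functions $u_c=u_0+D\ln(\omega+c)$ are solutions, and a simple zero of $\omega+c$ shows that $D\ln z=p(z)$. Suppose that $\omega_x(x_0,t_0)=0$ with $t_0$ small, and take $c=-\omega(x_0,t_0)$. Near this point $\omega+c$ is a unit times a Weierstrass polynomial of degree at least two. No root is identically multiple, for that would give a principal part different from $p$. Hence $u_c$ has the forbidden form (\ref{col}).

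It follows that $\omega_x$ has no zeros, and Hadamard's theorem gives $\omega_x=e^{k(t)x+l(t)}$. At any pole, $u_c$ equals $u_0+D\ln(e^{kz}-1)$, or $u_0+D\ln z$ if $k=0$. So $r_0$ depends only on $k(t)$. Every point $(x,t)$ is a pole of some $u_c$, with $X'=-\omega_t/\omega_x$. By (\ref{con}) this ratio does not depend on $x$, and so $\omega$ is a function of $x-Y(t)$ for some $Y$. Then $k=\omega_{xx}/\omega_x$ is constant, and by (\ref{con}) so is $Y'$. This proves (d) and completes the proof of the theorem.

The theorem turns the known lists of travelling waves into complete lists for the PDE, within the classes above. The profile satisfies $U^2+(A-v^2)U=\mathrm{const}$. No term linear in $x-vt$ occurs, since $U$ is bounded away from its poles. For $N=3$, Eremenko$^{[9]}$ proved that every meromorphic solution of this equation is elliptic, rational in one exponential, or rational. For even $A$ with $N=4$, it is the equation solved in Ref.~[10].

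Finally, we show that the hypotheses cannot simply be dropped. A meromorphic solution that is not tame need not be a travelling wave, even if it has a pole. For $A=\xi^3+4\xi^2+\xi$ take
\begin{equation}
u=\frac{60}{z^3}-\frac{30}{z^2}-\frac z2+\frac{t^2-1}{2},\qquad z=x+\frac{t^2}{2}. \label{ex}
\end{equation}
Here $p^2+Ap=60z^{-3}$, and both sides of (\ref{pde}) equal $t^2p''+p'+\frac12$.

For $N=2$ both sides of (\ref{obs}) equal $60$, so the obstruction disappears. For comparison we solve the balance system of Ref.~[6] in full. The outcome is the standard binary Darboux substitution$^{[17]}$, and we do not claim these solutions as new. Take $A=1-b\xi^2$, $u_0=0$ and $D=-6b\partial_x^2$, and put $y=\sqrt{3b}\,t$, $q=1/(4b)$. Equation (\ref{pde}) becomes $(L/\omega-G/\omega^2)_{xx}=0$ with
\[
L=3\omega_{yy}+\omega_{xxxx}-4q\omega_{xx},\qquad G=3\omega_y^2+4\omega_x\omega_{xxx}-3\omega_{xx}^2-4q\omega_x^2,
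\]
so the balance system is $L=G=0$. The functions $f_\pm=(\omega_{xx}\pm\omega_y)/(2\omega_x)$ satisfy the identities
\[
\pm\partial_yf_\pm-(\partial_xf_\pm+f_\pm^2)_x=\frac{L-(G/\omega_x)_x}{6\omega_x}.
\]
With $f_+=\psi_x/\psi$ and $f_-=\varphi_x/\varphi$, the system is therefore equivalent to
\[
\omega_x=\psi\varphi,\qquad \omega_y=\psi_x\varphi-\psi\varphi_x,\qquad \psi_y=\psi_{xx},\qquad \varphi_y=-\varphi_{xx},\qquad J=0,
\]
where $J=G/(4\omega_x)=\psi_{xx}\varphi-\psi_x\varphi_x+\psi\varphi_{xx}-q\psi\varphi$.

Define $\Lambda$ by $\psi_{xxx}-q\psi_x=\Lambda\psi$. Then $J_x=0$ means $\varphi_{xxx}-q\varphi_x=-\Lambda\varphi$, and this gives $J_y=2\Lambda_x\psi\varphi$. So $\Lambda_x=0$, and $\Lambda$ is constant because $\Lambda\psi$ solves the heat equation. Conversely, the two third-order equations with constant $\Lambda$ make $J$ constant. If the roots $k_i$ of $k^3-qk=\Lambda$ are distinct and $\vartheta_i=k_ix+k_i^2y$, then $\psi=\sum\lambda_ie^{\vartheta_i}$, $\varphi=\sum\nu_ie^{-\vartheta_i}$ and
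\begin{equation}
\omega=c+\sum_{i\ne j}\frac{\lambda_i\nu_j}{k_i-k_j}e^{\vartheta_i-\vartheta_j}+\sum_i\lambda_i\nu_i(x+2k_iy),\qquad \sum_i\lambda_i\nu_i(3k_i^2-q)=0. \label{gen}
\end{equation}
For a multiple root, $\psi$ and $\varphi$ also contain derivatives of the exponentials with respect to $k$. The non-travelling solution of Ref.~[6] is (\ref{gen}) with $\lambda_3=\nu_3=0$.

In summary, for every equation (\ref{pde}) with $N\ge3$ the poles cannot collide (Cases 1--5), and this forces every tame solution to be a single travelling wave. Exponential polynomials, nondegenerate theta functions and rational functions of exponentials give nothing else (Cases 6 and 7), and neither does the balance system (Case 8). Among the equations (\ref{pde}) with even $A$ of positive degree, the classical Boussinesq equation is thus the only one for which these methods produce interacting waves. Meromorphic solutions with growing backgrounds, such as (\ref{ex}), are not classified here.

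\end{document}
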